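\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\oml}{\omega_{\log}}
\newcommand{\ddc}{dd^c}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trl}{\mathrm{tr}_{\log}}
\newcommand{\Ric}{\mathrm{Ric}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[K\"ahler metrics with logarithmic volume forms]{K\"ahler metrics with prescribed volume form of logarithmic type}
\author{Claude}
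\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n$, let $D=\sum_{i=1}^N D_i$ be a simple normal crossing divisor, and set $X_0=X\setminus D$. We choose defining sections $s_i$ of the $D_i$ and smooth hermitian metrics such that $t_i:=-\log|s_i|^2\ge 2$. Given real numbers $a_i>1$ and a function $h\in C^\infty(X)$, we consider the Monge-Amp\`ere equation
\[
(\om+\ddc\vp)^n=\mu:=\frac{e^h\,\om^n}{\prod_i |s_i|^2\,t_i^{a_i}},\qquad \sup_X\vp=0. \leqno{(\mathrm{MA})}
\]
The condition $a_i>1$ says exactly that $\mu$ has finite mass, and we normalize $h$ so that this mass is $\int_X\om^n$. The density of $\mu$ belongs to no $L^p$ space with $p>1$.

This equation has a unique solution with full Monge-Amp\`ere mass \cite{GZ,Din}. It was studied by Di Nezza and Lu \cite{DL}, who proved that $\om_\vp:=\om+\ddc\vp$ is a K\"ahler metric on $X_0$ and bounded $\vp$ near $D$. Their work leaves open the behavior of the \emph{metric} near $D$, and in particular whether it is complete. The natural candidate for a model is
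\[
\om_a:=\om+\sum_i t_i^{-a_i}\sqrt{-1}\,\partial t_i\wedge\bar\partial t_i .
\]
Near a point where $D=\{z_1\cdots z_k=0\}$, it is uniformly equivalent to
\[
\sum_{j\le k}\frac{\sqrt{-1}\,dz_j\wedge d\bar z_j}{|z_j|^2(-\log|z_j|)^{a_j}}+\sum_{j>k}\sqrt{-1}\,dz_j\wedge d\bar z_j .
\]

\begin{thma}
For any exponents $a_i>1$, there is a constant $C$ such that the solution of $(\mathrm{MA})$ satisfies
\[
C^{-1}\om_a\le\om_\vp\le C\,\om_a\qquad\text{on }X_0 .
\]
\end{thma}

Let us compare this with earlier results. Estimates of this form are known for the conic densities $\prod|s_i|^{2\beta_i-2}$ with $0<\beta_i<1$ \cite{Bre,CGP,JMR,GP}, and for negatively curved K\"ahler-Einstein metrics with cusps \cite{Kob,TY}. When all the $a_i$ equal $2$, the model is a Poincar\'e metric. In that case Auvray \cite{Auv} prescribed the volume forms whose ratio to that of a given Poincar\'e type metric tends to $1$ along $D$ at a definite rate. For a general common exponent $a$, Di Nezza and Lu showed that $\vp$ is continuous if $a>2$. They also bounded it from below by $-C\sum\log t_i-C$ if $a=2$, and by $-\sum t_i^{\beta}-C$ for every $\beta>2-a$ if $a<2$. Their upper bound for $\om_\vp$ is a negative power of $\prod|s_i|$. To our knowledge, no sharp estimate of the metric was available for exponents different from $2$ in dimension $n\ge2$, even for a smooth divisor.

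\medskip

Theorem A determines the coarse geometry of $\om_\vp$, and it gives the exact order of the potential.

\begin{thmb}
Let $\vp$ be the solution of $(\mathrm{MA})$.
\begin{enumerate}
\item[$(i)$] The metric completion of $(X_0,\om_\vp)$ is homeomorphic to $X\setminus\bigcup_{a_i\le2}D_i$. The metric $\om_\vp$ is complete if and only if all $a_i\le2$, and it has finite diameter if and only if all $a_i>2$.
\item[$(ii)$] If $\Psi=1+\sum_{a_i<2}t_i^{2-a_i}+\sum_{a_i=2}\log t_i$, then $C^{-1}\Psi-C\le-\vp\le C\Psi$.
\item[$(iii)$] If $a=\min a_i>2$, then $\vp$ has modulus of continuity $C|\log r|^{2-a}$ on $(X,\om)$, and this order is optimal.
\end{enumerate}
\end{thmb}

The threshold $2$ does not depend on the dimension. By comparison, the general diameter bounds of \cite{GPSS} require a density in $L(\log L)^p$ with $p>n$, which here means $a_i>n+1$.

\medskip

The usual proof of such estimates applies the maximum principle once, to the trace of $\om_\vp$ with respect to the model. It meets two obstacles here. If $a_i\le 2$, then $\vp$ is unbounded, and one would need to know it up to a bounded error. If $a_i>2$, then the model has curvature of order $-t_i^{a_i-2}$, and the negative part of $\Ric\om_\vp$ has the unbounded potential $-a_i\log t_i$. Absorbing it as in \cite{Paun} costs powers of $t_i$. A loss of the same kind appears in \cite{GTZ} for conic densities with a logarithmic factor.

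We treat the normal directions separately. In section \ref{convex} we show that, along each stratum of $D$, the potential is a convex function of the $t_i$ up to a bounded error. In section \ref{slope} we prove that its slope along a small disc transverse to $D_i$ is $O(t_i^{1-a_i})$. This is the main step. It compares two points of the same disc and uses no bound on the ellipticity of the equation. In section \ref{proofA} we turn the slope bound into a pointwise bound for the normal second derivative.

Several ingredients come from earlier work. The Laplacian estimate is that of Aubin and Yau \cite{Aub,Yau}, with a barrier singular along the divisor as in Tsuji's work \cite{Tsu}. Deducing a $C^0$ bound from it goes back to \cite{Yau}; see also \cite{TW}. K\"ahler potentials are compared with convex functions by torus averaging in \cite{Li}. The doubling of variables is borrowed from viscosity theory \cite{CIL}, and we pass between charts in the manner of Richberg \cite{Ric}. Bounds on the normal derivative followed by estimates of Pogorelov type occur, for a real equation with degenerate densities, in \cite{JS}.

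\section{Monge-Amp\`ere equations with logarithmic singularities}

We write $\ddc=\sqrt{-1}\,\partial\bar\partial$ and $t=\sum_i t_i$. On $X_0$, the form $\Theta_i=\ddc t_i$ is the restriction of a smooth form on $X$. We set $\beta_i=\sqrt{-1}\,\partial t_i\wedge\bar\partial t_i$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{The weak solution}

We use Yau's theorem \cite{Yau} and the following facts.

\begin{theo}\label{known}
Let $f\ge0$ satisfy $\int_X f\om^n=\int_X\om^n$.
\begin{enumerate}
\item[$(i)$] \cite{GZ,Din} There is a unique $\om$-psh function $\vp$ with full Monge-Amp\`ere mass such that $\om_\vp^n=f\om^n$ and $\sup_X\vp=0$.
\item[$(ii)$] \cite[Theorem 1]{DL} Assume that $f$ is smooth and positive on $X_0$, and that $\log f=\psi^+-\psi^-$, where $\psi^\pm$ are quasi-psh and $\psi^-$ is locally bounded on $X_0$. Then $\vp$ is smooth on $X_0$.
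\item[$(iii)$] \cite[\S 3.3]{DL} If densities $f_k$ of the same mass converge to $f$ almost everywhere and in $L^1$, the corresponding solutions converge to $\vp$ in $L^1$.
\end{enumerate}
\end{theo}

Part $(ii)$ applies to $(\mathrm{MA})$ with $\psi^+=h-\sum a_i\log t_i$ and $\psi^-=-t$.

\subsection{Logarithmic coordinates}

We fix finitely many coordinate polydiscs $\{|z_j|<1\}$, indexed by $\alpha$, whose coordinates extend past the closure. The components of $D$ which meet this closure are the hyperplanes $D_j=\{z_j=0\}$, $j\in I_\alpha$. We set $U_\alpha=\{|z_j|\le1/2\}$ and $V_\alpha=\{|z_j|<1/4\}$, and we assume that the $V_\alpha$ cover $X$. The charts are taken so small that the $\partial t_j$ ($j\in I_\alpha$) and the remaining $dz_j$ form a frame of $\Omega^1_X(\log D)$.

For $j\in I_\alpha$ we put
\[
\zeta_j=-\log z_j=x_j+\sqrt{-1}\,\theta_j,\qquad m_j=t_j^{-a_j},
\]
and for the remaining coordinates we put $\zeta_j=z_j$ and $m_j=1$. The function $t_j-2x_j$ is smooth in $z$. Let $\rho_\alpha$ be a smooth potential of $\om$, let $u=\vp+\rho_\alpha$, and let $M=(u_{j\bar k})$ be its complex Hessian in the variables $\zeta$. The equation becomes
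\begin{equation}\label{loc}
\det M=e^{g}\prod_j m_j ,\qquad g\text{ smooth in }z .
\end{equation}
On $U_\alpha$, the form $\om_a$ is uniformly equivalent to $\diag(m_j)$. The form
\[
\oml:=\om+\sum_i\beta_i
\]
is uniformly equivalent to the euclidean metric in $\zeta$, and it is a smooth hermitian metric on the bundle $T_X(-\log D)$. We write $\trl$ for the trace with respect to $\oml$, and $L=u^{j\bar k}\partial_j\partial_{\bar k}$.

When one index $i\in I_\alpha$ is singled out, we write the coordinates as $(\zeta,y)$ with $\zeta=\zeta_i=x+\sqrt{-1}\,\theta$. We call $\{y=\text{const}\}$ a \emph{transverse disc}, and we set
\[
\bar u(x,y)=\frac1{2\pi}\int_0^{2\pi}u\,d\theta,\qquad p(x,y)=-\partial_x\bar u(x,y).
\]
The function $\bar u$ is convex in $x$ and bounded above. Hence $p$ is nonnegative and nonincreasing in $x$.

\begin{lemm}\label{change}
Let $i\in I_\alpha\cap I_{\alpha'}$, and let a point of $U_\alpha\cap U_{\alpha'}$ have coordinates $(\zeta,y)$ and $(\tilde\zeta,\tilde y)$. Then $\tilde x-x=O(1)$ and $|\partial_\zeta-\partial_{\tilde\zeta}|_{\oml}=O(e^{-x})$. If $\xi\in\C$ and $s=\min(x,x+\mathrm{Re}\,\xi)$ is large, the points $(\zeta+\xi,y)$ and $(\tilde\zeta+\xi,\tilde y)$ are at $\oml$-distance $O(e^{-s})$.
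\end{lemm}

\begin{proof}
For $j\in I_\alpha\cap I_{\alpha'}$, the quotient $\tilde z_j/z_j$ is a holomorphic unit. So $\tilde\zeta-\zeta$ is bounded, and $\tilde\zeta-\zeta$ and $\tilde y$ have bounded derivatives with respect to $z_i=e^{-\zeta}$.
\end{proof}

\subsection{Some inequalities}

We use two standard facts on positive hermitian matrices. The function $\det^{1/n}$ is concave (Minkowski). The determinant is at most the product of the determinants of the diagonal blocks (Fischer). Looking at the eigenvalues of $Q$ with respect to $M$, one also gets
\begin{equation}\label{amgm}
\det Q\ge c\det M\ \text{ and }\ \tr_MQ\le C\quad\Longrightarrow\quad M\le C'Q .
\end{equation}

A nonvanishing holomorphic section $s$ of a hermitian bundle with curvature $\Theta$ satisfies $\ddc\log|s|^2\ge-\langle\sqrt{-1}\,\Theta s,s\rangle/|s|^2$. Let $\om'$ be a K\"ahler metric on $X_0$, and apply this to the identity map $(T_X(-\log D),\oml)\to(T_X,\om')$. The curvature of the source is a smooth form on $X$, and the mean curvature of the target is $\Ric\om'$. Therefore
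\begin{equation}\label{AY}
\Delta_{\om'}\log\trl\om'\ge-\frac{\trl\Ric\om'}{\trl\om'}-C\,\tr_{\om'}\om .
\end{equation}

For the vector field $\partial_{\zeta_i}$, the same inequality reads $L\log u_{i\bar i}\ge(\log\det M)_{i\bar i}/u_{i\bar i}$. By \eqref{loc}, $(\log\det M)_{i\bar i}\ge cx_i^{-2}-Ce^{-2x_i}$ for large $x_i$. Hence
\begin{equation}\label{sub}
L\log u_{i\bar i}\ge0\qquad\text{where }x_i\text{ is large.}
\end{equation}

\section{Comparison with convex functions}\label{convex}

Fix $\gamma\in(0,1)$ with $1+\gamma<a_i$ for all $i$, and set $\eta_j=-\kappa\,t_j^{1-\gamma}$ for a small $\kappa>0$. Let $I\subset\{1,\dots,N\}$, and let $\Phi$ be a smooth convex function on $[T,\infty)^I$ with bounded Hessian. For $\delta\ge0$, the function
\[
\psi=\Phi(t_I)+\sum_{j\notin I}\eta_j-\delta t
\]
satisfies
\[
\om_\psi=\om+\sum_j\frac{\partial\psi}{\partial t_j}\Theta_j+\sum_{i,k\in I}\Phi_{ik}\sqrt{-1}\,\partial t_i\wedge\bar\partial t_k+\kappa\gamma(1-\gamma)\sum_{j\notin I}t_j^{-1-\gamma}\beta_j .
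\]
We fix $\kappa$ so small that the first two terms add up to at least $\om/2$ whenever $\delta$ and $|\nabla\Phi|$ are small. In that case, and if $T$ is large, computing in the frame $(\partial t_j,dz_k)$ gives
\begin{equation}\label{barrier}
\tfrac12\om\le\om_\psi\le C\oml,\qquad
\om_\psi^n\ge c\,\Big(\det D^2\Phi\prod_{i\in I}t_i^{a_i}\Big)\prod_{j\notin I}t_j^{a_j-1-\gamma}\cdot\mu .
\end{equation}

\subsection{Regularization}

Let $\psi_X=\sum_j\eta_j$.

\begin{prop}\label{base}
There are constants $B,C$ such that $\vp\ge\psi_X-C$ and $\trl\om_\vp\le Ce^{B(\vp-\psi_X)}$ on $X_0$. In particular,
\begin{equation}\label{growth}
|\vp|+\log^+\trl\om_\vp\le Ct^{1-\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Write $\mu=e^h\prod e^{t_i}t_i^{-a_i}\om^n$. Replace each $t_i$ by $-\log(|s_i|^2+\ep)$ and normalize the mass. This gives smooth volume forms $\mu_\ep\le C\mu$. Let $\om_\ep=\om+\ddc\vp_\ep$ be Yau's solutions, with $\sup\vp_\ep=0$. The first two derivatives of $s\mapsto-\log(e^{-s}+\ep)$ are bounded independently of $\ep$. Hence $\Ric\om_\ep\le C\oml$, and the same bound holds for $\Ric\om_\vp$. By \eqref{AY}, for $\om'=\om_\ep$ or $\om'=\om_\vp$,
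\begin{equation}\label{AY2}
\Delta_{\om'}\log\trl\om'\ge-B_0-B_0\,\tr_{\om'}\om\qquad\text{wherever }\trl\om'\ge1 .
\end{equation}

Set $B=2B_0+1$, $\psi=\psi_X$, $w=\vp_\ep-\psi$ and $G=\log\trl\om_\ep-Bw$. Along $D$ we have $w\to+\infty$ and $G\to-\infty$. Let $w_0=\min(0,\min w)$.

At a maximum point of $G$, either $\trl\om_\ep\le1$, or \eqref{AY2} and \eqref{barrier} give $\tr_{\om_\ep}\om_\psi\le C$. In the second case $\om_\ep\le C\om_\psi\le C\oml$, by \eqref{barrier} and \eqref{amgm}. Thus, everywhere,
\begin{equation}\label{expo}
\trl\om_\ep\le Ce^{B(w-w_0)} .
\end{equation}

Assume that $w_0<0$, and let $P$ be a minimum point of $w$. There $\om_\ep\ge\om_\psi$, so \eqref{barrier} bounds all the $t_j(P)$. The function $F=e^{-B(w-w_0)}$ satisfies $F\le1$ and $F(P)=1$. On a coordinate ball around $P$, its euclidean Laplacian satisfies $\Delta F\ge-BF\Delta w\ge-C$, by \eqref{expo}. So the mean of $F$ on a ball of small fixed radius is at least $3/4$, and $w\le w_0+C$ on half of that ball. Since $w\ge\vp_\ep$ and $\vp_\ep$ is uniformly bounded in $L^1$, we obtain $w_0\ge-C$.

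The two estimates now hold for $\vp_\ep$, uniformly in $\ep$. They bound $\vp_\ep$ and its Laplacian on compact subsets of $X_0$. By Theorem \ref{known}, $\vp_\ep\to\vp$ locally uniformly on $X_0$, and the estimates pass to the limit.
\end{proof}

\subsection{Induction on the strata}

A \emph{stratum} is a connected component $Z$ of an intersection $\bigcap_{i\in I}D_i$. We write $I=I(Z)$, and we allow $Z=X$, with $I=\emptyset$. For large $T$, the set $\{t_i\ge T,\ i\in I\}\subset X_0$ is a disjoint union of pieces $N_Z(T)$, one near each such $Z$. For $i\in I$, let $Z_i$ be the stratum which contains $Z$ and has index set $I\setminus\{i\}$. Then $N_Z(T)\subset N_{Z_i}(T)$. In this section, the constants may depend on the thresholds $T$.

\begin{prop}\label{strata}
For each stratum $Z$ there are a number $T_Z$ and a smooth convex function $\Phi_Z$ on $[T_Z,\infty)^I$ with the following properties.
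\begin{enumerate}
\item[$(i)$] $-C\tau_i^{-\gamma}\le\partial_i\Phi_Z\le0$, \ $D^2\Phi_Z\le C$, \ and $\det D^2\Phi_Z\ge c\prod_{i\in I}\tau_i^{-a_i}$.
\item[$(ii)$] On $N_Z(T_Z)$, the function $\psi_Z=\Phi_Z(t_I)+\sum_{j\notin I}\eta_j$ satisfies
\[
\psi_Z-C\le\vp\le\Phi_Z(t_I)+C,\qquad\trl\om_\vp\le Ce^{B(\vp-\psi_Z)} .
\]
\item[$(iii)$] $\Phi_{Z_i}-\kappa\tau_i^{1-\gamma}-C\le\Phi_Z\le\Phi_{Z_i}+C$ for each $i\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $|I|$. For $Z=X$ we take $\Phi_X=0$ and use Proposition \ref{base}. Let $I\ne\emptyset$. We enlarge $T=T_Z$ freely.

\emph{Step 1: definition of $\Phi_Z$.} Choose a chart centered at a point of $Z$ which lies on no other component of $D$, with coordinates $(\zeta_I,y)$. Average $u$ over the angles $\theta_I$, and over $y$ against a smooth compactly supported probability density. The result is a convex function of $\tau=2x_I$, nonincreasing in each variable. By $(ii)$ for the strata $Z_i$, it satisfies $(iii)$. Comparing its values at $\tau_i/2$ and at $\tau_i$, convexity shows that its $i$-th derivative is $O(\tau_i^{-\gamma})$.

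Let $\Phi_Z$ be the convolution of this function with a bump function supported in the unit ball. It satisfies $(iii)$ and the first two bounds of $(i)$. By construction $\Phi_Z(\tau)=\int u\,d\nu_\tau$, where the $\nu_\tau$ are translates of one smooth probability measure. Therefore $f=\vp-\Phi_Z(t_I)$ satisfies $\int f\,d\nu_\tau=O(1)$.

\emph{Step 2: the upper bound.} Let $\om_I=\om+\sum_{i\in I}\beta_i$. It is uniformly euclidean in the coordinates $\zeta_i$ ($i\in I$) and $z_j$ ($j\notin I$). We have $\ddc f\ge-C\om_I$, and this holds across the other components of $D$ as well. Since $Z$ is compact and connected, two points whose values of $t_I$ differ by $O(1)$ are joined by a chain of boundedly many coordinate balls of fixed radius. We call \emph{collar} the set where some $t_i$, $i\in I$, is at most $T+C_1$. We choose $C_1$ so large that the chains starting outside the collar stay in $N_Z(T)$.

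Let $f'$ be a function with $\ddc f'\ge-C\om_I$ and $f'\le A$, and let $P$ lie outside the collar. The submean inequality along a chain gives
\begin{equation}\label{chain}
\int_{\mathbb B}(A-f')\le C\,(1+A-f'(P))
\end{equation}
for every such ball $\mathbb B$ on which $t_I-t_I(P)=O(1)$.

Take $f'=f-\delta\sum_{i\in I}t_i$ and $A=\sup_{N_Z(T)}f'$. This supremum is finite, because $\vp\le0$ and $\Phi_Z$ is sublinear. Choose $P$ with $f'(P)\ge A-1$. If $P$ is in the collar, then $A\le C$, by $(iii)$ and by $(ii)$ for some $Z_i$. Otherwise \eqref{chain} gives $A\le\int f'\,d\nu_\tau+C\le C$, with $\tau=t_I(P)$. Letting $\delta\to0$, we get $f\le C$.

Now apply \eqref{chain} to $f$, at a point of the support of $\nu_\tau$ where $f\ge-C$. After enlarging $T$, we obtain
\begin{equation}\label{L1}
\int_{\mathbb B}|f|\le C\qquad\text{for all the balls }\mathbb B\text{ which meet }N_Z(T).
\end{equation}

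\emph{Step 3: the determinant.} By \eqref{loc} and Minkowski's inequality, the matrix $\int M\,d\nu_\tau$ has determinant at least $c\prod\tau_i^{-a_i}$. Its $I\times I$ block is $D^2\Phi_Z(\tau)$. Its other diagonal entries are bounded: integrate by parts twice in $y$ and use \eqref{L1}. Fischer's inequality completes the proof of $(i)$.

\emph{Step 4: the lower bound and the trace.} For large $T$ and small $\delta>0$, the function $\psi=\psi_Z-\delta t$ satisfies \eqref{barrier}. Set $w=\vp-\psi$ and $G=\log\trl\om_\vp-Bw$ on $N_Z(T)$. By \eqref{growth}, $w\to+\infty$ and $G\to-\infty$ as $t\to\infty$.

At a point of the collar we have $\psi_Z=\psi_{Z_i}+O(1)$ for some $i$, by $(iii)$. So $w\ge-C$ and $G\le C$ there, by induction. At a maximum of $G$ outside the collar, the argument of Proposition \ref{base} bounds the trace. Hence \eqref{expo} holds for $\om_\vp$ on $N_Z(T)$, with $w_0=\min(0,\min w)$.

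Suppose that $w_0<0$ is attained at a point $P$ outside the collar. Then $\om_\vp\ge\om_\psi$ at $P$, so $t_j(P)\le C$ for $j\notin I$. Thus $\oml$ and $\om_I$ are uniformly equivalent near $P$. As before, $w\le w_0+C$ on half of a ball of fixed radius. Since $w\ge f$, the bound \eqref{L1} gives $w_0\ge-C$. All the constants are independent of $\delta$, and $(ii)$ follows by letting $\delta\to0$.
\end{proof}

From now on, $T_0$ is a common threshold for all the strata.

\begin{coro}\label{global}
We have $\om_\vp\le C\oml$ and $|d\vp|_{\oml}\le C$. Moreover, there are bounded upper semicontinuous functions $e_\alpha$ on $X_0$ and a constant $B_1$ with the following properties.
\begin{enumerate}
\item[$(i)$] $e_{\alpha'}=e_\alpha+1$ on $V_{\alpha'}\cap\partial U_\alpha$.
\item[$(ii)$] At each point, $e_\alpha$ is touched from below by a smooth function $e$ such that $\ddc e\ge\om-B_1\om_\vp$.
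\end{enumerate}
\end{coro}

\begin{proof}
Every point has a neighborhood of fixed $\oml$-size contained in some $N_Z(T_0)$, on which the $t_j$ with $j\notin I(Z)$ are bounded. There $\vp=\psi_Z+O(1)$, and the trace is bounded. So $\vp$ has bounded oscillation and bounded Laplacian on this neighborhood, and its gradient is bounded too.

Let $\psi(P)$ be the maximum of $\psi_Z(P)-C_1|I(Z)|$ over the strata $Z$ with $P\in N_Z(T_0)$. Then $\psi$ is upper semicontinuous and $\vp-\psi$ is bounded. If $C_1$ is large, Proposition \ref{strata}$(iii)$ shows that $P$ is interior to $N_Z(T_0)$ for any maximizing $Z$. So $\psi$ is touched from below at $P$ by a smooth function $\psi'$ with $\om_{\psi'}\ge\om/2$.

Choose $\vartheta_\alpha\in C^\infty(X)$ equal to $1$ on $V_\alpha$ and to $0$ on $\partial U_\alpha$. Then $e_\alpha=\vartheta_\alpha+B_1(\psi-\vp)$ has the required properties when $B_1$ is large.
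\end{proof}

By $(ii)$, we may treat $e_\alpha$ as smooth at any maximum point where it enters with a positive sign. For $0<\delta\ll\ep$ we then have
\begin{equation}\label{glue}
\ddc(\ep e_\alpha-\delta t)\ge-\ep B_1\om_\vp .
\end{equation}

\subsection{Behavior along transverse discs}

\begin{lemm}\label{upperPhi}
If $i\in I(Z)$ and $a_i<2$, then $\Phi_Z\le\Phi_{Z_i}-c\,\tau_i^{2-a_i}+C$.
\end{lemm}

\begin{proof}
We argue by induction on $|I|$. Put $a=a_i$, $Z'=Z_i$ and $I'=I\setminus\{i\}$. For $P\in N_{Z'}(T_0)$ and $s\ge T_0$, consider
\[
W(P,s)=\Phi_Z(t_{I'}(P),s)+\ep s^{2-a}+\sum_{j\notin I'}\eta_j(P)-\vp(P)-\delta\,(s+t(P)).
\]
It attains its maximum, by \eqref{growth}.

If $s=T_0$, then $W\le C$, because $\vp\ge\psi_{Z'}-C$. If $t_l(P)=T_0$ for some $l\in I'$, then $\Phi_Z=\Phi_{Z_l}+O(1)$ and $\Phi_{Z'}=\Phi_{(Z_l)_i}+O(1)$. In that case the induction hypothesis gives $W\le C$, provided that $\ep$ is small.

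At an interior maximum we would have $\partial_i^2\Phi_Z\le\ep s^{-a}$. By Fischer's inequality, the Hessian of $\Phi_Z(\cdot,s)$ would have determinant at least $c\,\ep^{-1}\prod_{l\in I'}t_l^{-a_l}$. The maximality in $P$ and \eqref{barrier} would then give $\om_\vp^n\ge c\,\ep^{-1}\mu$. This is impossible for small $\ep$.

Thus $W\le C$. Let $\delta\to0$, and choose $P$ with $t_{I'}(P)$ prescribed and the other $t_j(P)$ bounded. The inequality $\vp\le\Phi_{Z'}+C$ concludes the proof.
\end{proof}

\begin{coro}\label{discs}
There is $x_0$ such that, on every disc transverse to $D_i$ and for $x\ge x_0$,
\[
p(x,y)\le Cx^{-\gamma}.
\]
If $a_i<2$, we also have $\bar u(x_0,y)-\bar u(x,y)\ge c\,x^{2-a_i}-C$.
\end{coro}

\begin{proof}
On the part $x\ge x_0/2$ of the disc, the $t_j$ with $j\ne i$ vary by less than $1$. So this part lies in some $N_Z(T_0)$ with $i\in I(Z)$, and $t_j\le T_0+2$ on it for $j\notin I(Z)$. The function $\Phi_{Z_i}$ is constant on it up to $O(1)$. Proposition \ref{strata}$(ii)$ for $Z_i$ gives $\bar u(x/2,y)-\bar u(x,y)\le Cx^{1-\gamma}$, and the first claim follows by convexity. The second claim follows from $\vp\le\Phi_Z+C$ and Lemma \ref{upperPhi}, together with $\vp\ge\Phi_{Z_i}-C$ at $x=x_0$.
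\end{proof}

\section{The slope estimate}\label{slope}

We fix $i$, write $a=a_i$, and use all the charts with $i\in I_\alpha$. The point $(\zeta,y)$ ranges over $U_\alpha\cap X_0$. From now on, constants are independent of $y$ and of the large parameter $T$.

\subsection{Oscillation on circles}

\begin{lemm}\label{osc}
For large $T$ and $x\ge2T$, we have $|u-\bar u|\le C\,p(T,y)\log T+CT^{-a}$.
\end{lemm}

\begin{proof}
Fix $y$ and work on the cylinder $\C/2\pi\sqrt{-1}\,\mathbb Z$. The kernel
\[
\Gamma(\zeta)=\frac1{2\pi}\log\big|1-e^{-|x|+\sqrt{-1}\,\theta}\big|
\]
is integrable and has zero mean on each circle. It inverts the Laplacian on functions with zero circle means. By Corollary \ref{global}, $0\le\Delta u\le C$ and $u-\bar u$ is bounded. Hence
\[
u-\bar u-\Gamma*(\mathbf 1_{\{x\ge T\}}\Delta u)
\]
is bounded and harmonic on $\{x>T\}$, with zero circle means. It is therefore $O(e^{-T})$ for $x\ge2T$.

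In the convolution, the points at distance less than $T^{-a}$ from $\zeta$ contribute $O(T^{-2a}\log T)$. Elsewhere $|\Gamma|\le C\log T$, and the mass of $\Delta u$ on $\{x\ge T\}$ is at most $2\pi p(T,y)$.
\end{proof}

\subsection{A two-point maximum principle}

\begin{prop}\label{main}
We have $p(x,y)\le Cx^{1-a}$ for $x\ge x_0$.
\end{prop}

\begin{proof}
Let $q(x)=x^{1-a}$. Let $K(T)$ be the smallest number $K\ge1$ such that $p\le Kq$ for $x_0\le x\le T$, in all the charts. We will show that
\begin{equation}\label{recK}
K(2T)\le(1+CT^{-\gamma/3})\,K(T)
\end{equation}
for large $T$. This proves that $K(T)$ is bounded.

Set $K=K(T)$ and $\ep=Kq(T)\log T$. Since $a-1>\gamma$, Corollary \ref{discs} gives $\ep\le CT^{-\gamma}\log T$. By Lemma \ref{osc},
\begin{equation}\label{osceps}
|u-\bar u|\le C\ep\qquad\text{for }x\ge T/2 .
\end{equation}
Put
\[
\chi(x)=-\int_{T/2}^xq(s)\,ds,\qquad K'=K\big(1+C_1(\ep+T^{-1})\big),\qquad\lambda=C_2\,\ep/T,
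\]
where $C_1,C_2$ are large constants. Consider two points $P'=(\zeta',y)$ and $P=(\zeta,y)$ of the same transverse disc, with $T/2\le x'\le x$. Define
\[
W_\alpha=\big[u(P')-K\chi(x')\big]-\big[u(P)-K'\chi(x)\big]-\lambda(x-x')+\ep\,e_\alpha(P)-\delta\,t(P),
\]
where $0<\delta\ll\ep$. By \eqref{growth}, $W_\alpha\to-\infty$ as $t(P)\to\infty$. So the maximum over all $\alpha$ and all such pairs is attained. We claim that it is at most $C\ep$. There are four cases.

\emph{Case 1: $x\le T$ or $x=x'$.} Then $\bar u(x',y)-\bar u(x,y)\le K(\chi(x')-\chi(x))$. Since $\chi\le0$ and $K'\ge K$, the bound \eqref{osceps} gives $W_\alpha\le C\ep$.

\emph{Case 2: $x>T$ and $x'\le3T/4$.} The function $\bar u-K\chi$ is nondecreasing on $[T/2,T]$. Replacing $\zeta'$ by a point with real part $T$ therefore increases $W_\alpha$ by at least $\lambda T/4-C\ep$. This is positive when $C_2$ is large, so the maximum does not occur in this case.

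\emph{Case 3: $x>x'>3T/4$ and $P\in\partial U_\alpha$.} Choose $\alpha'$ with $P\in V_{\alpha'}$, and let $(\tilde\zeta,\tilde y)$ be the coordinates of $P$ in that chart. Keep $P$, and replace $P'$ by the point $(\tilde\zeta+\zeta'-\zeta,\tilde y)$. The new pair is admissible, and $x-x'$ is unchanged. By Lemma \ref{change} and the gradient bound for $\vp$, the difference $u(P')-u(P)$ changes by $O(e^{-T/2})$. The terms involving $\chi$ change by $O(Kq(T))=O(\ep/\log T)$. The term $\ep e_\alpha(P)$ increases by $\ep\ge T^{1-a}$. For large $T$, the maximum does not occur in this case either.

\emph{Case 4: $(\zeta',\zeta,y)$ is an interior maximum.} Let $M'$ and $M$ be the Hessians of $u$ at $P'$ and at $P$, viewed as hermitian forms. By \eqref{glue}, for all $\xi',\xi\in\C$ and $v\in\C^{n-1}$,
\[
M'(\xi',v)-\tfrac14K\chi''(x')|\xi'|^2\le(1+\ep B_1)\,M(\xi,v)-\tfrac14K'\chi''(x)|\xi|^2 .
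\]
Taking $\xi=0$ and $v=0$ gives $M'_{\zeta\bar\zeta}\le\frac14K\chi''(x')$. Taking $\xi'=0$ gives
\[
(1+\ep B_1)\,M\ge\tfrac14K'\chi''(x)\oplus M'_{y\bar y}.
\]
We have $\chi''(x)=(a-1)x^{-a}$, so Fischer's inequality for $M'$ yields
\[
(1+\ep B_1)^n\,\frac{x^a\det M}{K'}\ge\frac{x'^a\det M'}{K}.
\]
On the other hand, \eqref{loc} shows that $x^a\det M=(1+O(T^{-1}))\,x'^a\det M'$. Indeed $t_i=2x+O(1)$, while $g$ and the other $t_j$ vary by $O(e^{-T/2})$ between $P$ and $P'$. We get $K'/K\le(1+\ep B_1)^n(1+C/T)$, which is false if $C_1$ and then $T$ are large. The claim is proved.

Let $\delta\to0$ and average over the angles. For $T/2\le x'\le x\le2T$, we find
\begin{align*}
\bar u(x',y)-\bar u(x,y)&\le K(\chi(x')-\chi(x))+(K'-K)|\chi(x)|+C\ep\\
&\le K(x-x')\,q(x')+T^{1-2\gamma/3}Kq(T).
\end{align*}
Take $x\in[T,2T]$ and $x-x'=T^{1-\gamma/3}$. By convexity,
\[
p(x,y)\le Kq(x')+T^{-\gamma/3}Kq(T)\le(1+CT^{-\gamma/3})\,Kq(x).
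\]
This is \eqref{recK}.
\end{proof}

Let $A(x)$ be the annulus $\{x\le\mathrm{Re}\,\zeta\le2x\}$, with the measure $dx\,d\theta$. The mean of $u_{\zeta\bar\zeta}$ on $A(x)$ is $(p(x,y)-p(2x,y))/4x$. Hence Proposition \ref{main} and Lemma \ref{osc} give, on every transverse disc,
\begin{equation}\label{annulus}
|u-\bar u|\le Cx^{1-a}\log(2+x),\qquad
\operatorname*{osc}_{A(x)}u\le Cx^{2-a},\qquad
\operatorname*{mean}_{A(x)}u_{\zeta\bar\zeta}\le Cx^{-a}.
\end{equation}
For bounded $x$, these bounds follow from Corollary \ref{global}.

\section{Proof of Theorem A}\label{proofA}

The goal is to prove, in every chart and for every $j$, that
\[
u_{j\bar j}\le Cm_j. \leqno{(E_j)}
\]
For $j\notin I_\alpha$, or where $x_j$ is bounded, this is contained in Corollary \ref{global}. We treat the exponents $a_j<2$ first, then $a_j=2$, and finally $a_j>2$.

\subsection{Averages of the metric}

For $J\subset I_\alpha$ and $P\in U_\alpha\cap X_0$, let $A_J(P)$ be the set obtained from $P$ by letting each $\zeta_j$, $j\in J$, vary in $A(x_j(P))$.

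\begin{lemm}\label{average}
The mean $\bar M$ of $M$ on $A_J(P)$ satisfies $\det\bar M\ge c\prod_jm_j(P)$, and $\bar M_{j\bar j}\le Cm_j(P)$ for $j\in J$. If moreover $u_{j\bar j}\le C_0m_j$ on $A_J(P)$ for all $j\notin J$, then $\bar M\ge c\,\diag(m_j(P))$, with $c$ depending on $C_0$.
\end{lemm}

\begin{proof}
Each $m_j$ is comparable to $m_j(P)$ on $A_J(P)$. The first statement follows from \eqref{loc}, Minkowski's inequality and \eqref{annulus}. Under the extra assumption, $\bar M\le C\diag(m_j(P))$, and the determinant bound gives the reverse inequality.
\end{proof}

\subsection{The complete directions}

We fix $i$ with $a=a_i\le2$. If $a=2$, we assume that $(E_j)$ has been proved whenever $a_j<2$.

\begin{lemm}\label{lower}
There are $R\ge2$ and $c_0>0$ such that $\bar u(T/R,y)-\bar u(T,y)\ge c_0T^{2-a}$ for all large $T$.
\end{lemm}

\begin{proof}
Let $a<2$. Corollary \ref{discs} gives $\bar u(x_0,y)-\bar u(T,y)\ge cT^{2-a}-C$. Proposition \ref{main} gives $\bar u(x_0,y)-\bar u(T/R,y)\le C(T/R)^{2-a}$. It suffices to take $R$ large.

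Let $a=2$, and set $J=\{j\in I_\alpha:a_j\ge2\}$. Let $\tilde u(x)$ be the mean of $\bar u(x,\cdot)$ over the annuli $A(x_j)$, $j\in J\setminus\{i\}$. By \eqref{annulus}, $|\tilde u(x)-\bar u(x,y)|\le C$. Lemma \ref{average} gives $\tilde u'(2x)-\tilde u'(x)\ge c/x$. Since $\tilde u'\le0$, we get $-\tilde u'(x)\ge c/x$. Hence $\bar u(T/R,y)-\bar u(T,y)\ge c\log R-C$, and we take $R$ large.
\end{proof}

\begin{prop}\label{complete}
The estimate $(E_i)$ holds.
\end{prop}

\begin{proof}
Let $\Lambda(T)$ be the supremum of $x^au_{\zeta\bar\zeta}$ for $x\le T$, over all the charts. By Corollary \ref{global}, $\Lambda(T)\le CT^a$.

\emph{Step 1: a barrier on a slab.} Let $v(y)$ be the mean of $u(\cdot,y)$ on $A(T)$, so that $\bar u(2T,y)\le v(y)\le\bar u(T,y)$. On the slab $\Sigma=\{T/(2R)\le t_i/2\le R'T\}$, set
\[
S_\alpha=T^{a-2}(u-v)+b(x/T),\qquad b(s)=\tfrac18c_0(s-2)-c_1(s-2)^2 .
\]
By Proposition \ref{main}, for $x\ge T$,
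\[
T^{a-2}(\bar u-v)\ge-C\int_1^{x/T}s^{1-a}\,ds .
\]
This integral is sublinear in $x/T$. So we can fix $R'\ge4$ with
\[
\tfrac18c_0(R'-3)-C\int_1^{R'+1}s^{1-a}\,ds\ge c_0,
\]
and then $c_1>0$ with $c_1(R'+1)^2\le c_0/8$. We use Lemma \ref{lower} at the end of $\Sigma$ where $t_i$ is smallest, and we use \eqref{annulus} to pass from $\bar u$ to $u$. For large $T$, this gives
\[
S_\alpha\ge\tfrac12c_0\ \text{ at both ends of }\Sigma,\qquad S_\alpha\le\tfrac14c_0\ \text{ where }x=2T,\qquad|S_\alpha|\le C\ \text{ on }\Sigma .
\]
Moreover,
\[
LS_\alpha=T^{a-2}(n-\tr_MQ),\qquad Q=\tfrac12c_1T^{-a}\oplus v_{y\bar y}.
\]
Lemma \ref{average} with $J=\{i\}$, together with Fischer's inequality, shows that $\det Q\ge c\det M$ on $\Sigma$.

Finally, $S_\alpha$ changes by $O(T^{-1})$ under a change of chart. Indeed, by Lemma \ref{change}, the change shifts $x$ and the annulus $A(T)$ by $O(1)$, up to exponentially small errors, and $p=O(T^{1-a})$ on $\Sigma$.

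\emph{Step 2: the maximum principle.} Let $A\ge1$, and let $T$ be large depending on $A$. Put $\ep=T^{-1}\log T$, take $0<\delta\ll\ep$, and consider
\[
G_\alpha=\log(T^au_{\zeta\bar\zeta})-AS_\alpha+\ep e_\alpha-\delta t .
\]
The maximum over $\alpha$ and $\Sigma\cap U_\alpha$ is attained at some point $P$. If $T^au_{\zeta\bar\zeta}(P)\le1$, this maximum is at most $C_A$. So we assume that $T^au_{\zeta\bar\zeta}(P)>1$.

Then $P\notin\partial U_\alpha$. Otherwise we could pass to a chart with $P\in V_{\alpha'}$. By Lemma \ref{change} and $\om_\vp\le C\oml$, the first term of $G_\alpha$ would change by an exponentially small amount. The second term would change by $O(A/T)$, and the third would increase by $\ep$. This contradicts maximality.

If $P$ lies at an end of $\Sigma$, the maximum is at most $\log\Lambda(2R'T)-Ac_0/2+C$, with $C$ independent of $A$.

If $P$ is interior, then \eqref{sub} and \eqref{glue} give
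\[
0\ge LG_\alpha\ge AT^{a-2}(\tr_MQ-n)-n\ep B_1 .
\]
Since $a>1$, we have $\ep T^{2-a}\to0$, so $\tr_MQ\le n+1$. By \eqref{amgm}, $T^au_{\zeta\bar\zeta}(P)\le C$. The maximum is again at most $C_A$.

\emph{Step 3: iteration.} Evaluate $G_\alpha$ at the points with $x=2T$, and let $\delta\to0$. Since $\Lambda$ is nondecreasing, we obtain for all large $T$
\[
\Lambda(2T)\le\max\big\{C_A,\ Ce^{-Ac_0/4}\Lambda(2R'T)\big\}.
\]
Choose $A$ with $Ce^{-Ac_0/4}\le\frac12R'^{-a}$. Iterating and using $\Lambda(T)\le CT^a$, we conclude that $\Lambda\le C_A$.
\end{proof}

\subsection{The incomplete directions}

Let $\cH=\{j:a_j>2\}$ and $k=|\cH|$. For $j\in\cH$, set
\[
o_j=t_j^{2-a_j},\qquad\nu_j=\frac{a_j}{a_j-2},\qquad\text{so that}\quad t_j^{-a_j}=o_j^{\nu_j}.
\]
The number $o_j$ is comparable to the square of the model distance to $D_j$. Where several of these components meet, the estimate in one direction uses the estimates in the directions with larger $o_j$. We therefore argue by induction on the number of such directions.

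Gluing the fields $\partial_{\zeta_j}$ with a partition of unity, we get a smooth section $\xi_j$ of $T_X(-\log D)$. Put $F_j=|\xi_j|^2_{\om_\vp}$. By Lemma \ref{change} and Corollary \ref{global}, $F_j$ is bounded, and in every chart with $j\in I_\alpha$,
\begin{equation}\label{Fu}
\big|F_j^{1/2}-u_{j\bar j}^{1/2}\big|\le Ce^{-x_j}.
\end{equation}
Let $X_r(\sigma)$ be the set of points of $X_0$ at which at most $r$ indices $j\in\cH$ satisfy $o_j>\sigma$.

\begin{prop}\label{horn}
For $0\le r\le k$, $i\in\cH$ and $\sigma>0$, we have $F_i\le C\sigma^{\nu_i}$ on $X_r(\sigma)\cap\{o_i\le\sigma\}$.
\end{prop}

Taking $r=k$ and $\sigma=o_i$ gives $(E_i)$.

\begin{proof}
We argue by induction on $r$. No hypothesis is needed for $r=0$. Fix $i$, and let $\Gamma(\sigma)$ be the supremum to be estimated. We will find $R$ such that, for every $A\ge1$ and all small $\sigma$,
\begin{equation}\label{recG}
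\Gamma(\sigma)\le C_A\sigma^{\nu_i}+Ce^{-A}\,\Gamma(R^{k+1}\sigma),
\end{equation}
with $C$ independent of $A$. Since $\Gamma$ is bounded, the proposition follows by choosing $A$ with $Ce^{-A}R^{(k+1)\nu_i}\le1/2$ and iterating.

In Steps 1 to 3, $R$ is large and $\sigma$ is small depending on $R$. The constants $c,C$ in these steps do not depend on $R$.

\emph{Step 1: a domain adapted to the point.} Let $P\in X_r(\sigma)\cap V_\alpha$ satisfy $o_i(P)\le\sigma$. One of the $k+1$ intervals $(R^s\sigma,R^{s+1}\sigma]$, $0\le s\le k$, contains none of the numbers $o_j(P)$. For this $s$, set
\[
\sigma'=R^s\sigma,\qquad J=\{l\in\cH:o_l(P)\le\sigma'\}.
\]
Then $i\in J\subset I_\alpha$. The set $\cH\setminus J$ has at most $r$ elements, and they satisfy $o_j(P)>R\sigma'$.

Write the coordinates as $(\zeta_J,y)$, and pass to the universal cover in the angular variables of $y$. Define
\[
d=\sum_{l\in J}x_l^{2-a_l},\qquad
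\ell=\sum_{j\notin J}m_j(P)\,|\zeta_j-\zeta_j(P)|^2,\qquad
\Omega=\big\{d\le\sqrt R\,\sigma',\ \ell\le\sqrt R\,\sigma'\big\}.
\]
Since $d(P)\le C\sigma'$, the point $P$ is interior to $\Omega$.

For $j\in I_\alpha\setminus J$ we have $t_j(P)^{2-a_j}\ge R\sigma'$. Hence $|\zeta_j-\zeta_j(P)|\le R^{-1/4}t_j(P)$ on $\Omega$. It follows that $\Omega$ lies over $U_\alpha$, and that $t_j$ is comparable to $t_j(P)$ on $\Omega$ for $j\notin J$. So on $\Omega$,
\[
o_l\le C\sqrt R\,\sigma'\quad(l\in J),\qquad o_j\ge cR\sigma'\quad(j\in\cH\setminus J).
\]
For large $R$, this has two consequences. First, $\Omega$ is contained in the set which defines $\Gamma(R^{k+1}\sigma)$. Second, if $j\in\cH\setminus J$, then at each point of $\Omega$ at most $r-1$ indices $l$ satisfy $o_l>o_j$. The induction hypothesis, applied with $\sigma=o_j$, gives $(E_j)$ on $\Omega$. Together with Proposition \ref{complete} and Corollary \ref{global}, this shows that
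\[
u_{j\bar j}\le Cm_j\quad\text{on }\Omega,\qquad\text{for all }j\notin J .
\]
The set $\Omega$ is stable under increasing the $x_l$, $l\in J$. So Lemma \ref{average} applies in full at each of its points.

\emph{Step 2: growth away from the stratum.} Let $\hat u(x_J,y)$ be the mean of $u$ over the angles $\theta_J$. It is convex and nonincreasing in each $x_l$. By Proposition \ref{main}, it has a finite limit $u_\infty(y)$ as all the $x_l$ tend to infinity, and $\hat u-u_\infty\le Cd$.

Fix $l\in J$, and apply Lemma \ref{average} at the point with coordinates $(2x_J,y)$. The mean of $u_{l\bar l}$ on the corresponding product of annuli is at least $cx_l^{-a_l}$. Hence, for some values $x'$ of the other variables of $J$, all larger than the given ones,
\[
-\partial_l\hat u(2x_l,x',y)\ge cx_l^{1-a_l}.
\]
By monotonicity and convexity,
\[
\hat u(x_J,y)\ge\hat u(x_l,x',y)\ge\hat u(2x_l,x',y)+cx_l^{2-a_l}\ge u_\infty(y)+cx_l^{2-a_l}.
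\]
By \eqref{annulus}, $|u-\hat u|/d$ tends to $0$ with $\sigma$, uniformly on $\Omega$. We conclude that
\[
c\,d\le u-u_\infty\le C\,d\qquad\text{on }\Omega .
\]

\emph{Step 3: the barrier.} Let $v(y)$ be the mean of $u(\cdot,y)$ over $\prod_{l\in J}A(x_l(P))$. Then $0\le v-u_\infty\le C\sigma'$. By Lemma \ref{average}, $v_{y\bar y}\ge c\,\diag(m_j(P))_{j\notin J}$. For a small fixed $c_1>0$, the function
\[
S=u-v+c_1\ell-c_1d
\]
therefore satisfies
\[
S\ge c_1(d+\ell)-C\sigma',\qquad S(P)\le C\sigma',\qquad LS\le n-c\,\tr_M\diag(m_j).
\]
In the last inequality we used that the second derivative of $x^{2-a_l}$ is $(a_l-2)(a_l-1)x^{-a_l}$. We now fix $R$ so large that $S\ge S(P)+\sigma'$ on $\partial\Omega$.

\emph{Step 4: the maximum principle.} The function
\[
G=\log u_{i\bar i}-AS/\sigma'-\delta\sum_{l\in J}x_l
\]
attains its maximum on $\Omega$. If it does so on $\partial\Omega$, then $u_{i\bar i}(P)\le e^{-A}\sup_\Omega u_{i\bar i}$, up to a factor which tends to $1$ as $\delta\to0$.

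At an interior maximum, \eqref{sub} gives $LS\ge0$, so $\tr_M\diag(m_j)\le C$. By \eqref{loc} and \eqref{amgm}, $u_{i\bar i}\le Cm_i\le C\sigma^{\nu_i}$ at that point. Since $S\ge-C\sigma'$ on $\Omega$ and $S(P)\le C\sigma'$, this gives $u_{i\bar i}(P)\le C_A\sigma^{\nu_i}$, up to the same factor.

Finally, $e^{-2x_i}\le Cm_i\le C\sigma^{\nu_i}$ on $\Omega$. So \eqref{Fu} turns these two bounds into \eqref{recG}.
\end{proof}

\subsection{End of the proof}

We have proved $(E_j)$ for every $j$. Since $M$ is positive, this gives $M\le C\diag(m_j)$. By \eqref{loc}, the determinants of the two sides are comparable, so $M\ge c\,\diag(m_j)$ as well. As $\diag(m_j)$ is uniformly equivalent to $\om_a$, Theorem A is proved. \qed

\section{Proof of Theorem B}

$(i)$ By Theorem A, we may work with $\om_a$. In each chart it is equivalent to a product of discs and of surfaces $x^{-a_j}(dx^2+d\theta^2)$. Since $\om_a\ge\om$, every Cauchy sequence converges in $X$. If $a_i\le2$, the function $\log t_i$ has bounded gradient, so $D_i$ is at infinite distance. If $a_i>2$, the region $\{x\ge T\}$ of the corresponding surface has diameter $O(T^{1-a_i/2})$. So every point of $X\setminus\bigcup_{a_i\le2}D_i$ has neighborhoods whose intersection with $X_0$ has arbitrarily small diameter. This identifies the completion, and the two criteria follow.

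\smallskip

$(ii)$ On a disc transverse to $D_i$, the slope $p$ tends to $0$ at infinity, and $-\partial_xp$ is four times the circle mean of $u_{i\bar i}$. Theorem A then gives
\begin{equation}\label{twosided}
c\,x^{1-a_i}\le p(x,y)\le C\,x^{1-a_i}.
\end{equation}
Starting from a point of $U_\alpha$, move the coordinates $z_j$, $j\in I_\alpha$, one at a time to the circle $|z_j|=1/2$. The final point lies in a fixed compact subset of $X_0$. By \eqref{twosided} and \eqref{annulus}, the $j$-th move increases $\vp$ by a quantity comparable to $\int_{\log2}^{x_j}s^{1-a_j}ds$, up to a bounded error. This proves $(ii)$.

\smallskip

$(iii)$ By \eqref{twosided} and \eqref{annulus}, for small $r$ the oscillation of $\vp$ on the part $\{|z_i|\le r\}$ of a transverse disc is comparable to $|\log r|^{2-a_i}$. This shows that the stated order cannot be improved.

Let $P,P'$ be two points of $X_0$ in the same chart, at distance at most $r$. For each $j\in I_\alpha$ with $|z_j(P)|\le\sqrt r$, replace the coordinate $z_j$ of both points by $\sqrt r$. This changes the two values of $\vp$ by $O(|\log r|^{2-a})$. The new points are at $\oml$-distance $O(\sqrt r)$, and the gradient bound of Corollary \ref{global} applies to them. The resulting modulus of continuity on $X_0$ extends to $X$, because $\vp$ is quasi-psh. \qed

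\end{document}
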